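\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\om}{\omega}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\sss}{\mathfrak s}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\leas}{\leq^*}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\covD}{\operatorname{cov}(\mathfrak D_{\mathrm{fin}})}
\newcommand{\CS}{\mathrm{CS}}

\title[Short ultrapowers and complete separability]
{A short ultrapower of $\om$ yields a completely separable MAD family}
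\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s and Shelah asked in 1972 whether ZFC proves that there is a
completely separable maximal almost disjoint (MAD) family. Such families
are known to exist when $\mathfrak s\leq\mathfrak a$. For
$\mathfrak a<\mathfrak s$, Shelah's construction requires a PCF
hypothesis. We give a construction that applies in this case and makes
no assumption on cardinal arithmetic. Every dense subfamily of
$[\omega]^\omega$ contains a completely separable MAD family if some
ultrapower of $\omega$ has cofinality at most $\mathfrak a$ or less than
$\mathfrak s$, or if $\omega^\omega$ has an unbounded well-ordered subset
of cofinality greater than $\mathfrak b$. Consequently, in ZFC, either
Hechler's conjecture on nowhere dense subsets of $\omega^*$ holds, or
$\omega^*$ is covered by nowhere dense closed $P$-sets. A counterexample
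is known to require large cardinals; we show that suitable compactness
also excludes one. We do not settle the problem of Erd\H{o}s and Shelah
in full.
\end{abstract}

\maketitle

\section{Introduction}

A family $\A\subseteq[\om]^\om$ is \emph{almost disjoint} if distinct
members have finite intersection. It is \emph{MAD} if it is infinite and
maximal with this property. We write $\I(\A)$ for the collection of sets
covered, up to a finite set, by finitely many members of $\A$, and call
the other subsets of $\om$ \emph{positive}. A MAD family is
\emph{completely separable} if every positive set contains one of its
members. The cardinals $\aaa$, $\bb$, $\dd$ and $\sss$ are the least sizes
of a MAD, an unbounded, a dominating and a splitting family,
respectively, and $\cc=2^{\aleph_0}$. Recall that $\bb$ is regular and
uncountable and that $\bb\leq\aaa$. Ultrafilters on $\om$ are assumed
nonprincipal.

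Completely separable families were introduced by Hechler \cite{H71}, and
Erd\H{o}s and Shelah asked whether they exist in ZFC
\cite[Problem~A]{ES72}. Like Roitman's problem, recently solved by
Pelayo-G\'omez \cite{PG26}, this asks how much of a construction under CH
survives without it. The difficulty is that, after $\aaa$ steps of a
recursion of length $\cc$, the family may already be maximal below a set
that has not yet been treated.

We work with a stronger statement. Call $\mathcal D\subseteq[\om]^\om$
\emph{dense} if every infinite subset of $\om$ has a subset in
$\mathcal D$.
\begin{quote}
$\CS$: every dense family contains a MAD family $\A$ such that each
positive set contains $\cc$ members of $\A$.
\end{quote}
This implies \emph{Hechler's conjecture} \cite{H78}: for every nowhere
dense $N\subseteq\om^*=\beta\om\setminus\om$, there are $\cc$ pairwise
disjoint open subsets of $\om^*$, each having $N$ in its closure.

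A set $F\subseteq\om^\om$ is \emph{finitely dominating} if the pointwise
maxima of its finite subsets form a dominating family. Let $\covD$ be the
least number of sets that are not finitely dominating and cover
$\om^\om$; see \cite{MST06}. For an ultrafilter $\U$, the set
$\{f:f\leq_\U g\}$ is closed under finite maxima and has no member
dominating $g+1$. Hence
\begin{equation}\label{eq:cov}
 \covD\leq\cf(\om^\om/\U)\leq\dd.
\end{equation}

\begin{theorem}\label{thm:main}
In ZFC, each of the following implies $\CS$.
\begin{enumerate}
\item[(a)] $\covD\leq\aaa$.
\item[(b)] $\covD<\sss$.
\item[(c)] There is an unbounded $\leas$-increasing sequence in $\om^\om$
whose length has cofinality greater than $\bb$.
\end{enumerate}
In particular, there is a completely separable MAD family if some
ultrapower $\om^\om/\U$ has cofinality at most $\aaa$ or less than $\sss$.
\end{theorem}

The theorem places new restrictions on any model in which one of the two
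problems has a negative answer.

\begin{corollary}\label{cor:counter}
Suppose that there is no completely separable MAD family, or that
Hechler's conjecture fails. Then
\[
 \bb\leq\aaa<\sss\leq\covD\leq\cf(\om^\om/\U)
\]
for every ultrafilter $\U$, and every unbounded well-ordered subset of
$(\om^\om,\leas)$ has cofinality $\bb$. Moreover, $\om^*$ is covered by
nowhere dense closed $P$-sets.
\end{corollary}

\begin{proof}
We first check that $\CS$ implies Hechler's conjecture. Apply $\CS$ to
$\{A\in[\om]^\om:A^*\cap N=\varnothing\}$. Every $X$ with
$X^*\cap N\neq\varnothing$ is positive for the resulting family. We can
therefore choose distinct members $A_{X,i}\subseteq X$ for all such $X$
and all $i<\cc$. The open sets $\bigcup_XA_{X,i}^*$ are as required.

Thus $\CS$ fails. There is an $(\om,\om)$-splitting family of size $\sss$
\cite{MRS14}, so Lemma~\ref{lem:construction}, applied to chains of length
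one, gives the known inequality $\aaa<\sss$. The other inequalities and
the assertion about well-ordered sets follow from
Theorem~\ref{thm:main} and \eqref{eq:cov}. By Lemma~\ref{lem:nyikos}, each
ultrafilter contains a $\subseteq^*$-decreasing sequence
$\langle T_\beta:\beta<\bb\rangle$ with no infinite pseudo-intersection.
The closed set $\bigcap_\beta T_\beta^*$ is nowhere dense. It is a $P$-set
because each of its neighborhoods contains some $T_\beta^*$ and
$\cf(\bb)>\om$.
\end{proof}

The usual way to force $\sss$ far above $\bb$ is a matrix iteration
\cite{BS89,BF11}. The next corollary applies when each real of the final
model lies in one of the rows and there is an unbounded real over each
row.

\begin{corollary}\label{cor:rows}
Suppose that $\om^\om$ is covered by $\kappa$ transitive models of ZFC,
over each of which there is an unbounded real. If $\kappa\leq\aaa$ or
$\kappa<\sss$, then $\CS$ holds.
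\end{corollary}

\begin{proof}
The functions in each model are closed under finite maxima and are not
dominating. Hence $\covD\leq\kappa$.
\end{proof}

The first constructions beyond Martin's axiom are due to Balcar,
Do\v{c}k\'alkov\'a and Simon. They assume $\aaa=\cc$, $\sss=\om_1$,
$\bb=\dd$ or $\dd\leq\aaa$ \cite{BDS84,Si96}. Each of these hypotheses
implies $\sss\leq\aaa$. Shelah \cite{S11} introduced a method based on a
splitting family, and Mildenberger, Raghavan and Stepr\=ans \cite{MRS14}
completed its analysis for $\sss\leq\aaa$. For $\aaa<\sss$, Shelah's proof
uses a PCF hypothesis, which holds if $\cc<\aleph_\om$ or if there is no
inner model with a measurable cardinal. To our knowledge,
Theorem~\ref{thm:main} gives the first constructions in this case that
are free of such a hypothesis. By \eqref{eq:cov}, part~(a) also extends
Simon's theorem for $\dd\leq\aaa$.

Our recursion is Shelah's, in the form given in \cite{MRS14}. There, each
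member of the family is attached to a node of a tree, and each level of
the tree decides one set of a splitting family. Every level contributes
finitely many old members that a new member must avoid. The argument
therefore works for at most $\aaa$ levels. The new point is that a level
may decide an entire $\subseteq^*$-decreasing sequence of sets, of any
length, and still contribute only countably many old members. The reason
is that a linearly ordered subset of $\I(\A)$ involves only countably many
members of $\A$. It thus suffices to find a suitable splitting family that
is the union of at most $\aaa$ such sequences, regardless of its size.

To find these sequences we pass to quotients of $\om$ by interval
partitions. The construction in \cite{PG26} uses the partition determined
by a function to treat at once all the sets that the function bounds. We
use bounds modulo an ultrafilter instead. The sets so bounded project
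into a single ultrafilter, and an idea of Balcar and Vojt\'a\v{s}
\cite{BV80} provides one decreasing sequence that splits all its members.
Part~(b) is reduced to part~(a) by arguments close to those of Nyikos and
of Blass and Mildenberger \cite[Section~4]{BM99}.

Shelah's theorem derives complete separability from the absence of large
cardinals. Our method also derives it from compactness. A \emph{tree
ordering} is a strict partial ordering in which the predecessors of each
point are well-ordered.

\begin{theorem}[Compactness]\label{thm:compact}
Each of the following implies $\CS$.
\begin{enumerate}
\item[(a)] The cardinal $\sss$ is regular, and whenever its usual ordering
is the union of at most $\bb$ tree orderings, one of them has a branch of
size $\sss$.
\item[(b)] The universe is a ccc extension of a model in which $\kappa$ is
strongly compact, and $\bb<\kappa\leq\sss$ holds in the extension.
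\end{enumerate}
\end{theorem}

When $\bb^+<\sss$, the branch condition in (a) is an instance of the
narrow system property at $\sss$; see \cite{LH17}.

These results fall short of a solution in ZFC. They leave open the case
in which Shelah's PCF hypothesis fails and all the conclusions of
Corollary~\ref{cor:counter} hold. We do not know whether this combination
is consistent. We do not expect a large value of $\sss$ alone to supply
the required ultrafilter: Dow and Shelah \cite{DS19} constructed a model
in which $\sss$ is large and every ultrafilter has a small subset with no
pseudo-intersection.

Section~\ref{sec:prelim} collects the elementary facts we need. The
recursion is carried out in Section~\ref{sec:construction}.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:ultra}, and
Theorem~\ref{thm:compact} in Section~\ref{sec:compact}.

\section{Intervals and chains}\label{sec:prelim}

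We identify $k\in\om$ with $[0,k)$. The relations $\subseteq^*$ and
$\leas$ allow finitely many exceptions. A \emph{pseudo-intersection} of a
family of sets is an infinite set almost contained in each of them. A set
$S$ \emph{splits} $X$ if $X\cap S$ and $X\setminus S$ are infinite. A
family $\mathcal S$ is \emph{$(\om,\om)$-splitting} if, for every sequence
$\langle X_n:n\in\om\rangle$ of infinite sets, there is $S\in\mathcal S$
such that $X_n\cap S$ is infinite for infinitely many $n$ and
$X_n\setminus S$ is infinite for infinitely many $n$.

Let $\Delta$ be the set of nondecreasing $g\in\om^\om$ with $g(k)\geq k$
for all $k$. Fix an unbounded $\leas$-increasing sequence
$\langle f_\beta:\beta<\bb\rangle$ in $\Delta$.

For $g\in\Delta$, put $m_0=0$ and $m_{j+1}=g(m_j)+1$. For $\epsilon<2$, let
$P^g_\epsilon$ be the partition of $\om$ into the intervals
$[m_j,m_{j+2})$ with $j\equiv\epsilon\pmod2$, together with $[0,m_1)$ if
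$\epsilon=1$. Put
\[
 E^g_\epsilon=\bigcup\{[m_j,m_{j+1}):j\equiv\epsilon\pmod 2\},
\]
so that $E^g_0\cup E^g_1=\om$. For $h\in\Delta$, call a finite interval $I$
\emph{$h$-long} if $h(\min I)\in I$. For an interval partition $P$, let
$\pi_P(k)=n$ when $k$ lies in the $n$-th interval of $P$. Finally, let
\[
 \mathcal P=\{P^{f_\beta}_\epsilon:\beta<\bb,\ \epsilon<2\}.
\]

\begin{lemma}\label{lem:intervals}
Let $g,h\in\Delta$.
\begin{enumerate}
\item If $k\in E^g_\epsilon$ and $h(k)\leq g(k)$, then the interval of
$P^g_\epsilon$ containing $k$ is $h$-long.
\item Some $P\in\mathcal P$ has infinitely many $h$-long intervals.
\item If $F\subseteq\Delta$ is unbounded, $N\subseteq\om$ is infinite and
$r\colon N\to\om$, then some $f\in F$ satisfies $f(k)>r(k)$ for infinitely
many $k\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $k\in[m_j,m_{j+1})$. Then
\[
 m_j\leq h(m_j)\leq h(k)\leq g(k)\leq g(m_{j+1})<m_{j+2}.
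\]
For (2), choose $\beta$ with $h(k)\leq f_\beta(k)$ for infinitely many $k$.
Infinitely many of these $k$ lie in one set $E^{f_\beta}_\epsilon$, and
(1) applies. If (3) failed, the function
$k\mapsto r(\min(N\setminus k))$ would bound $F$.
\end{proof}

For a sequence $\mathbf X=\langle X_n:n\in\om\rangle$ of infinite sets,
define $h_{\mathbf X}\in\Delta$ by
$h_{\mathbf X}(k)=\max_{n\leq k}\min(X_n\setminus k)$. Then
\begin{equation}\label{eq:long}
 I\text{ is }h_{\mathbf X}\text{-long and }n\leq\min I
 \quad\Longrightarrow\quad I\cap X_n\neq\varnothing.
\end{equation}

The first part of the next lemma is the observation on which the paper
rests. The other parts are standard.

\begin{lemma}\label{lem:ad}
Let $\A$ be an almost disjoint family, possibly finite.
\begin{enumerate}
\item If $\mathcal C\subseteq\I(\A)$ is linearly ordered by
$\subseteq^*$, then $\mathcal C\subseteq\I(\B)$ for some countable
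$\B\subseteq\A$.
\item Every sequence $X_0\supseteq X_1\supseteq\cdots$ of positive sets
has a positive pseudo-intersection contained in $X_0$.
\item If $|\A|<\aaa$, every positive set has an infinite subset almost
disjoint from all members of $\A$.
\item If $\mathcal S$ is $(\om,\om)$-splitting and $X$ is positive, then
$X\cap S$ and $X\setminus S$ are both positive for some $S\in\mathcal S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\A(X)=\{A\in\A:|A\cap X|=\om\}$. Then $X\in\I(\A)$ if and only if
$\A(X)$ is finite and $X\subseteq^*\bigcup\A(X)$.

(1) The finite sets $\A(C)$, for $C\in\mathcal C$, are linearly ordered by
inclusion. There is at most one of each size, so their union $\B$ is
countable.

(2) A pseudo-intersection $Z\subseteq X_0$ with $\A(Z)=\varnothing$ is
positive, so suppose there is none. Recursively choose a
pseudo-intersection $Z_k\subseteq X_k$ of the infinite sets
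$X_n\setminus\bigcup_{i<k}A_i$, $n\in\om$, and then choose
$A_k\in\A(Z_k)$. The $A_k$ are distinct. The set
$\bigcup_k(Z_k\cap A_k)$ is almost contained in each $X_n$ and has
infinite intersection with each $A_k$, so it is as required.

For (3) and (4), let $X$ be positive. If $\A(X)$ is finite, then
$Z=X\setminus\bigcup\A(X)$ is infinite and $\A(Z)=\varnothing$. This gives
(3), and any $S\in\mathcal S$ that splits $Z$ gives (4). If $\A(X)$ is
infinite, the sets $A\cap X$ with $A\in\A(X)$ form an infinite almost
disjoint family on $X$. It is not maximal when $|\A|<\aaa$, which gives
(3). For (4), apply the splitting property to a sequence of distinct
members of this family.
\end{proof}

A \emph{chain} is a $\subseteq^*$-decreasing sequence
$\langle T_\xi:\xi<\lambda\rangle$ of subsets of $\om$, of any ordinal
length. Repetitions and finite terms are allowed. We set
$T_\lambda=\varnothing$. Let $\I$ be an ideal containing the finite sets.
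For $\xi\leq\lambda$, say that $X$ \emph{lies in layer $\xi$ modulo $\I$}
if
\[
 X\cap T_\xi\in\I\qquad\text{and}\qquad
 X\setminus T_\eta\in\I\quad\text{for all }\eta<\xi.
\]
This property passes to all sets almost contained in $X$.

\begin{lemma}\label{lem:layers}
Fix a chain, and take layers modulo $\I$.
\begin{enumerate}
\item If $X$ and $X'$ lie in different layers, then $X\cap X'\in\I$.
\item If $X$ lies in a layer, then for each term $T$ of the chain, one of
$X\cap T$ and $X\setminus T$ belongs to $\I$.
\item If $X\notin\I$ lies in no layer, then $X$ has two subsets outside
$\I$ that lie in different layers.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X$ and $X'$ lie in layers $\xi<\xi'$, then
$X\cap X'\subseteq(X\cap T_\xi)\cup(X'\setminus T_\xi)\in\I$. This proves
(1). Part (2) holds because $T_\eta\subseteq^*T_\xi$ for $\eta\geq\xi$.

For $Z\notin\I$, let $e(Z)$ be the least $\xi\leq\lambda$ with
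$Z\setminus T_\xi\notin\I$. Then $Z\setminus T_{e(Z)}$ lies in layer
$e(Z)$. Under the hypothesis of (3), the set $X'=X\cap T_{e(X)}$ is not
in $\I$, since otherwise $X$ would lie in layer $e(X)$. Moreover,
$e(X')>e(X)$. The sets $X\setminus T_{e(X)}$ and $X'\setminus T_{e(X')}$
are as required.
\end{proof}

\section{The construction}\label{sec:construction}

All our existence results go through the following lemma. For chains of
length one, its proof reduces to the construction of \cite{S11,MRS14}.

\begin{lemma}[Construction lemma]\label{lem:construction}
Suppose that the terms of at most $\aaa$ chains form an
$(\om,\om)$-splitting family. Then $\CS$ holds.
\end{lemma}

Fix such chains $\langle T^\alpha_\xi:\xi<\lambda_\alpha\rangle$ for
$\alpha<\kappa$, where $\kappa\leq\aaa$. A \emph{node} is a function
$\tau$ whose domain is an ordinal $\delta<\kappa$ and which satisfies
$\tau(\alpha)\leq\lambda_\alpha$ for all $\alpha<\delta$. Two nodes are
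\emph{incomparable} if neither extends the other. A set \emph{follows
$\tau$ modulo $\I$} if, for every $\alpha<\delta$, it lies in layer
$\tau(\alpha)$ of the $\alpha$-th chain modulo $\I$.

We shall choose sets $A_\zeta$ and nodes $\sigma_\zeta$ for $\zeta<\cc$.
Write $\A_\zeta=\{A_\eta:\eta<\zeta\}$. The invariant
$(\mathrm N_\zeta)$ consists of three requirements:
\begin{enumerate}
\item[(i)] the sets $A_\eta$, $\eta<\zeta$, are infinite and pairwise
almost disjoint;
\item[(ii)] the nodes $\sigma_\eta$, $\eta<\zeta$, are distinct;
\item[(iii)] each $A_\eta$, $\eta<\zeta$, follows $\sigma_\eta$ modulo the
finite sets.
\end{enumerate}

\begin{lemma}\label{lem:stage}
Assume $(\mathrm N_\zeta)$, where $\zeta<\cc$, and let
$X\notin\I(\A_\zeta)$. There are an infinite $Y\subseteq X$ and a node
$\tau\notin\{\sigma_\eta:\eta<\zeta\}$ such that $Y$ is almost disjoint
from every member of $\A_\zeta$ and follows $\tau$ modulo the finite sets.
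\end{lemma}

\begin{proof}
Put $\I=\I(\A_\zeta)$; positivity refers to this ideal. Let $Z$ be
positive. By Lemmas~\ref{lem:ad}(4) and~\ref{lem:layers}(2), there is a
least $\alpha(Z)<\kappa$ such that $Z$ lies in no layer of the
$\alpha(Z)$-th chain modulo $\I$. By Lemma~\ref{lem:layers}(1), $Z$ follows
a unique node $\tau_Z$ with domain $\alpha(Z)$ modulo $\I$. If
$Z'\subseteq^*Z$ is positive, then $\tau_{Z'}$ extends $\tau_Z$. Applying
Lemma~\ref{lem:layers}(3) to the $\alpha(Z)$-th chain, we obtain positive
sets $Z^0,Z^1\subseteq Z$ such that $\tau_{Z^0}$ and $\tau_{Z^1}$ are both
defined at $\alpha(Z)$ and differ there.

Define $X_s$ for $s\in2^{<\om}$ by $X_\varnothing=X$ and
$X_{s^\frown i}=(X_s)^i$. For each $r\in2^\om$, use Lemma~\ref{lem:ad}(2)
to choose a positive pseudo-intersection $X_r\subseteq X$ of the sets
$X_{r\restriction n}$. The node $\tau_{X_r}$ extends every
$\tau_{X_{r\restriction n}}$. Hence the nodes $\tau_{X_r}$ are pairwise
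incomparable, and each $\sigma_\eta$ extends at most one of them. Since
$\zeta<\cc$, we may fix $r$ such that no $\sigma_\eta$ extends or equals
$\tau=\tau_{X_r}$. Let $\delta<\kappa$ be the domain of $\tau$.

We now collect the old members that have to be avoided. Fix
$\alpha<\delta$. The sets
\[
 X_r\setminus T^\alpha_\xi\qquad(\xi<\tau(\alpha))
\]
belong to $\I$ and are $\subseteq^*$-increasing. The set
$X_r\cap T^\alpha_{\tau(\alpha)}$ also belongs to $\I$. By
Lemma~\ref{lem:ad}(1), all these sets belong to $\I(\B_\alpha)$ for one
countable $\B_\alpha\subseteq\A_\zeta$. Put
\[
 \B=\bigcup_{\alpha<\delta}\B_\alpha\ \cup\
 \{A_\eta:\eta<\zeta,\ \sigma_\eta\subseteq\tau\}.
\]
Since the nodes $\sigma_\eta$ are distinct,
$|\B|\leq|\delta|+\aleph_0<\aaa$. As $X_r\notin\I(\B)$,
Lemma~\ref{lem:ad}(3) gives an infinite $Y\subseteq X_r$ almost disjoint
from every member of $\B$.

The set $Y$ has finite intersection with every set in $\I(\B)$. By the
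choice of the families $\B_\alpha$, it follows $\tau$ modulo the finite
sets. If $\eta<\zeta$ and $A_\eta\notin\B$, then $\sigma_\eta$ and $\tau$
are incomparable. In that case $A_\eta$ and $Y$ lie in different layers of
one chain modulo the finite sets, so $A_\eta\cap Y$ is finite by
Lemma~\ref{lem:layers}(1).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:construction}]
Let $\mathcal D$ be dense. List $[\om]^\om$ as
$\langle W_\zeta:\zeta<\cc\rangle$, with every set occurring $\cc$ times.
At stage $\zeta$, apply Lemma~\ref{lem:stage} to $W_\zeta$ if
$W_\zeta\notin\I(\A_\zeta)$, and to $\om$ otherwise. Given the resulting
$Y$ and $\tau$, put $\sigma_\zeta=\tau$ and choose $A_\zeta\in\mathcal D$
with $A_\zeta\subseteq Y$ and $Y\setminus A_\zeta$ infinite. This gives
$(\mathrm N_{\zeta+1})$, and the invariant is preserved at limits.

The recursion is legitimate because $\om\notin\I(\A_\zeta)$ at every
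stage. This is clear for $\zeta=0$. At a successor stage it is witnessed
by the unused part of the preceding set $Y$, and at a limit stage it holds
because $\A_\zeta$ is infinite.

Let $\A=\{A_\zeta:\zeta<\cc\}$. A set that is positive for $\A$ was
positive at every stage, so it contains $\cc$ members of $\A$. An infinite
set almost disjoint from all members of $\A$ would be positive. There is
therefore no such set, and $\A$ is MAD.
\end{proof}

\section{Ultrapowers and unbounded sequences}\label{sec:ultra}

It remains to find the chains. The first lemma adapts the argument behind
the theorem of Balcar and Vojt\'a\v{s} that every ultrafilter has an
almost disjoint refinement \cite{BV80}.

\begin{lemma}\label{lem:bv}
For every ultrafilter $\V$ there is a chain such that any countably many
members of $\V$ are split by a single term of the chain.
\end{lemma}

\begin{proof}
It suffices to find a chain of members of $\V$ whose length has
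uncountable cofinality and which has no pseudo-intersection in $\V$.
Indeed, each member of $\V$ is then split by all sufficiently late terms.

Choose $T_\xi\in\V$ recursively, for as long as possible, so that
$T_\xi\subseteq^*T_\eta$ and $T_\eta\setminus T_\xi$ is infinite for all
$\eta<\xi$. Every member of $\V$ can be divided into two infinite sets, one
of which is in $\V$. Hence the resulting chain has no pseudo-intersection
in $\V$, and its length is a limit ordinal. If that ordinal has
uncountable cofinality, we are done.

Otherwise there are sets $\om=B_0\supseteq B_1\supseteq\cdots$ in $\V$ with
empty intersection and with no pseudo-intersection in $\V$. Put
$R_n=B_n\setminus B_{n+1}$ and
\[
 T'_\beta=\bigcup_{n\in\om}\bigl(R_n\setminus f_\beta(n)\bigr)
 \qquad(\beta<\bb).
\]
These sets form a chain. The complement of $T'_\beta$ is almost contained
in every $B_n$, so $T'_\beta\in\V$. Each $X\in\V$ meets infinitely many
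$R_n$. By Lemma~\ref{lem:intervals}(3), there is $\beta$ such that
$f_\beta(n)>\min(X\cap R_n)$ for infinitely many of these $n$. Then
$X\setminus T'_\beta$ is infinite. Thus the new chain is as required.
\end{proof}

\begin{lemma}\label{lem:project}
Let $\kappa=\covD$. Then $\bb\leq\kappa$, and there are finite-to-one maps
$\pi_\alpha\colon\om\to\om$ and ultrafilters $\V_\alpha$, for
$\alpha<\kappa$, with the following property. For every sequence
$\langle X_n:n\in\om\rangle$ of infinite sets there is $\alpha<\kappa$ such
that $\pi_\alpha[X_n]\in\V_\alpha$ for all $n$.
\end{lemma}

\begin{proof}
Cover $\om^\om$ by sets $F_\alpha$, $\alpha<\kappa$, that are not finitely
dominating. Choose $g_\alpha\in\Delta$ not eventually dominated by the
maximum of any finite subset of $F_\alpha$. A function dominating all the
$g_\alpha$ would lie in no $F_\alpha$, so $\bb\leq\kappa$.

Any finitely many of the sets $\{k:f(k)<g_\alpha(k)\}$, $f\in F_\alpha$,
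have infinite intersection. Let $\U_\alpha$ be an ultrafilter containing
all of them, and choose $\epsilon<2$ with
$E^{g_\alpha}_\epsilon\in\U_\alpha$. Put
\[
 P_\alpha=P^{g_\alpha}_\epsilon,\qquad
 \pi_\alpha=\pi_{P_\alpha},\qquad
 \V_\alpha=\{N\subseteq\om:\pi_\alpha^{-1}[N]\in\U_\alpha\}.
\]
Given $\mathbf X=\langle X_n:n\in\om\rangle$, choose $\alpha$ with
$h_{\mathbf X}\in F_\alpha$. By Lemma~\ref{lem:intervals}(1), the set $N$ of
indices of $h_{\mathbf X}$-long intervals of $P_\alpha$ belongs to
$\V_\alpha$. By \eqref{eq:long}, $N\subseteq^*\pi_\alpha[X_n]$ for every $n$.
\end{proof}

The next argument is due to Nyikos; see \cite[Proposition~5]{BM99}.

\begin{lemma}\label{lem:nyikos}
If $\cf(\om^\om/\V)>\bb$, then there is a chain of length $\bb$ consisting
of members of $\V$ and having no pseudo-intersection.
\end{lemma}

\begin{proof}
Choose $h$ with $f_\beta\leq_\V h$ for all $\beta<\bb$. The sets
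$T_\beta=\{k:f_\beta(k)\leq h(k)\}$ form a chain in $\V$. By
Lemma~\ref{lem:intervals}(3), no infinite set is almost contained in all
of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa$, $\pi_\alpha$ and $\V_\alpha$ be as in
Lemma~\ref{lem:project}. The preimage of a chain under $\pi_\alpha$ is a
chain. Moreover, if $T$ splits $\pi_\alpha[X]$, then $\pi_\alpha^{-1}[T]$
splits $X$.

(a) For each $\alpha<\kappa$, take the preimage under $\pi_\alpha$ of the
chain that Lemma~\ref{lem:bv} gives for $\V_\alpha$. Any countably many
infinite sets are split by a single term of one of these $\kappa$ chains.
If $\kappa\leq\aaa$, Lemma~\ref{lem:construction} gives $\CS$.

(b) Suppose that $\cf(\om^\om/\V_\alpha)>\bb$ for every $\alpha$. Let
$\langle T^\alpha_\beta:\beta<\bb\rangle$ be the chain that
Lemma~\ref{lem:nyikos} gives for $\V_\alpha$. Each member of $\V_\alpha$ is
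split by some $T^\alpha_\beta$. Applying Lemma~\ref{lem:project} to
constant sequences, we see that
\[
 \{\pi_\alpha^{-1}[T^\alpha_\beta]:\alpha<\kappa,\ \beta<\bb\}
\]
is a splitting family. Hence $\sss\leq\kappa\cdot\bb=\kappa$. It follows
that if $\kappa<\sss$, then $\cf(\om^\om/\V_\alpha)\leq\bb$ for some
$\alpha$. By \eqref{eq:cov} we then have $\kappa\leq\bb\leq\aaa$, and (a)
applies.

(c) Let $\langle g_\xi:\xi<\lambda\rangle$ be unbounded and
$\leas$-increasing, with $\cf(\lambda)>\bb$. Replacing $g_\xi(k)$ by
$\max\{k,g_\xi(0),\ldots,g_\xi(k)\}$ preserves both properties, so we may
assume that $g_\xi\in\Delta$. For $P\in\mathcal P$, let $T^P_\xi$ be the
union of the $g_\xi$-long intervals of $P$. Each
$\langle T^P_\xi:\xi<\lambda\rangle$ is a chain, and there are at most
$\bb\leq\aaa$ of these chains.

Let $\mathbf X=\langle X_n:n\in\om\rangle$ be a sequence of infinite sets
and put $h=h_{\mathbf X}$. For every $\xi$, Lemma~\ref{lem:intervals}(2)
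gives a partition in $\mathcal P$ with infinitely many
$\max(h,g_\xi)$-long intervals. Since $\cf(\lambda)>|\mathcal P|$, a single
$P\in\mathcal P$ has this property for cofinally many $\xi$, and hence for
all $\xi$. By \eqref{eq:long}, $X_n\cap T^P_\xi$ is infinite for all $n$
and $\xi$.

Now apply Lemma~\ref{lem:intervals}(3) to $\{g_\xi:\xi<\lambda\}$ and the
function $\min I\mapsto\max I$, where $I$ ranges over the $h$-long
intervals of $P$. We obtain $\xi$ such that infinitely many of these
intervals are not $g_\xi$-long. By \eqref{eq:long},
$X_n\setminus T^P_\xi$ is infinite for every $n$. Thus $T^P_\xi$ splits all
the sets $X_n$, and Lemma~\ref{lem:construction} gives $\CS$.

The last assertion of the theorem follows from (a), (b) and
\eqref{eq:cov}.
\end{proof}

\section{Compactness and the splitting number}\label{sec:compact}

Suppose that $\bb<\sss$. Then every small family of sets, closed under
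the operations given by $\mathcal P$, leaves some infinite set unsplit.
We use compactness to combine these local choices into one of the
hypotheses of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
(a) As in the proof of Corollary~\ref{cor:counter}, $\CS$ holds if
$\sss\leq\aaa$. We may therefore assume that $\bb<\sss$. Fix a splitting
family $\{S_\xi:\xi<\sss\}$. Recursively choose infinite sets $Y_\xi$,
$\xi<\sss$, so that $Y_\xi$ is not split by any of the sets
\[
 \pi_P^{-1}[S_\eta],\qquad\pi_P^{-1}\bigl[\pi_P[Y_\eta]\bigr]
 \qquad(\eta<\xi,\ P\in\mathcal P).
\]
This is possible because there are fewer than $\sss$ of them. It follows
that neither $S_\eta$ nor $\pi_P[Y_\eta]$ splits $\pi_P[Y_\xi]$ when
$\eta<\xi$.

For $\eta<\xi$, write $\eta<_P\xi$ if $\pi_P[Y_\eta]\cap\pi_P[Y_\xi]$ is
infinite, or equivalently if $\pi_P[Y_\xi]\subseteq^*\pi_P[Y_\eta]$. The
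second description shows that $<_P$ is transitive. Together, the two
descriptions show that any two predecessors of a point are comparable.
Thus $<_P$ is a tree ordering. Given $\eta<\xi$,
Lemma~\ref{lem:intervals}(2) and \eqref{eq:long} provide $P\in\mathcal P$
with infinitely many intervals meeting both $Y_\eta$ and $Y_\xi$. Hence
the union of the orderings $<_P$ is the usual ordering of $\sss$.

By hypothesis, there are $P\in\mathcal P$ and an unbounded
$C\subseteq\sss$ linearly ordered by $<_P$. For $\xi\in C$, let $g_\xi(k)$
be the maximum of the first interval $I\in P$ that meets $Y_\xi$ and
satisfies $\min I\geq k$. The sequence $\langle g_\xi:\xi\in C\rangle$ is
$\leas$-increasing, and $Y_\xi$ meets $[k,g_\xi(k)]$ for every $k$.

Suppose that some $h\in\Delta$ bounds this sequence. Choose
$Q\in\mathcal P$ such that the set $N$ of indices of its $h$-long
intervals is infinite. Then $N\subseteq^*\pi_Q[Y_\xi]$ for all $\xi\in C$.
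As $C$ is unbounded, no $S_\eta$ splits $N$, a contradiction. The sequence
is therefore unbounded. Its length is the regular cardinal $\sss>\bb$, so
Theorem~\ref{thm:main}(c) applies.

(b) Let $V$ be the ground model. All cardinal invariants are computed in
the extension, where we enumerate $\om^\om$ as
$\langle g_i:i<\theta\rangle$ with $\theta=\cc\geq\kappa$. In $V$, fix a fine
$\kappa$-complete ultrafilter $\mathcal W$ on $Z=([\theta]^{<\kappa})^V$.

For $a\in Z$ we have $|a|\cdot\bb<\sss$. Choose an infinite set $Y_a$ not
split by any of the sets $\{k:g_i(k)<f_\beta(k)\}$ with $i\in a$ and
$\beta<\bb$. By Lemma~\ref{lem:intervals}(3), for each $i\in a$ there is
$\beta(a,i)<\bb$ such that
\begin{equation}\label{eq:level}
 g_i(k)<f_{\beta(a,i)}(k)\qquad\text{for all but finitely many }k\in Y_a.
\end{equation}
This remains true when $\beta(a,i)$ is increased. Since the extension is
ccc and $\cf(\bb)>\om$, we may assume that the function
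$(a,i)\mapsto\beta(a,i)$ belongs to $V$.

By fineness and $\kappa$-completeness, for each $i<\theta$ there is
$\beta_i<\bb$ with
\[
 \{a\in Z:i\in a\text{ and }\beta(a,i)=\beta_i\}\in\mathcal W.
\]
Put $F_\beta=\{g_i:\beta_i=\beta\}$. Given finitely many $i$ with
$\beta_i=\beta$, choose $a$ in the intersection of the corresponding
members of $\mathcal W$. By \eqref{eq:level}, the maximum of these $g_i$ is
below $f_\beta$ at almost every point of $Y_a$. Thus $F_\beta$ is not
finitely dominating. The sets $F_\beta$ cover $\om^\om$, so
$\covD\leq\bb\leq\aaa$, and Theorem~\ref{thm:main}(a) applies.
\end{proof}

\end{document}
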